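\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newenvironment{items}{\begin{compactenum}[\itshape i.)]}{\end{compactenum}}

\newcommand{\Cl}{\mathbb{C}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Nl}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lev}{\operatorname{lev}}

\title{Convergent deformation quantization of Poisson manifolds\\ on extended Gevrey functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

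\begin{abstract}
Every closed real-analytic Poisson manifold is shown to carry a Hermitian star product whose power series converges, for all complex values of $\hbar$, on a complete nuclear algebra containing all real-analytic and all Gevrey functions. The underlying space does not depend on the Poisson structure. It consists of the functions whose coefficients in an eigenbasis of the Laplacian decay like $\exp(-(\log k)^\sigma)$ for some $\sigma>1$. The exponent is optimal: $\sigma=1$ corresponds to the smooth functions, and on these no star product with continuous cochains and non-zero bracket converges. The construction also applies to compactly supported Gevrey Poisson structures on $\Rl^d$. It uses no group action.
\end{abstract}

\tableofcontents

\section{Introduction}

A star product in the sense of \cite{BFFLS} deforms the pointwise product of functions on a Poisson manifold $(M,\pi)$ into an associative product
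\begin{equation}\label{eq:star}
 f\star g=\sum_{r=0}^\infty\hbar^rC_r(f,g).
\end{equation}
As formal series such products always exist \cite{Ko}. For quantum mechanics, as for models of noncommutative spacetime, $\hbar$ has to be a number. One then needs an algebra of functions on which \eqref{eq:star} has a meaning, and this algebra should be large enough for differential geometry.

One way to obtain it is to replace the series by an oscillatory integral. Rieffel \cite{Ri} did this for isometric actions of $\Rl^n$. Lechner and Waldmann \cite{LW} extended his formula to polynomially bounded actions on locally convex algebras and modules, with the aim of deforming test functions and distributions on the locally noncommutative spacetimes of \cite{BW}. Non-abelian groups are treated in \cite{BG}. In all these works the Poisson structure has to come from a group action. The $C^*$-algebraic quantizations of \cite{NNP,Li} need no action, but they do not give a product on a space of functions.

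The other way is to sum the series. This has been achieved for constant and linear Poisson structures \cite{OMMY,Wa14,ESW}, the Poincar\'e disc \cite{KRSW}, cotangent bundles of Lie groups \cite{HRW}, certain polynomial Poisson structures \cite{BS} and certain twists \cite{EHW}. Holomorphic families of algebras are also studied in \cite{PS,Pi}. The function algebras found in this way consist of analytic functions, usually subject to growth conditions, and each is adapted to its Poisson structure. The survey \cite{Wa19} names convergence as one of the main open problems of the subject and points out the lack of a general theory.

In this paper we prove a general convergence theorem and show that its regularity exponent cannot be improved. Let $M$ be a closed real-analytic manifold, and let $\E(M)$ be the algebra of smooth functions $f$ for which $\log\|f\|_{C^j}$ grows at most polynomially in $j$. It contains every Gevrey class, and hence partitions of unity. For every Poisson structure with coefficients of this class we construct a Hermitian star product such that \eqref{eq:star} converges in $\E(M)$ for all $f,g\in\E(M)$ and all $\hbar\in\Cl$ (Theorem~\ref{thm:main}). It is equivalent to the globalization of Kontsevich's product given in \cite{CFT1}. In terms of the coefficients $\hat f(k)$ in an eigenbasis of the Laplacian, $\E(M)$ is the union over $\sigma>1$ of the spaces
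\[
 \bigl\{f \bigm| \hat f(k)=O\bigl(e^{-R(\log k)^\sigma}\bigr)\text{ for all }R>0\bigr\}.
\]
For $\sigma=1$ this space is $C^\infty(M)$, and there no star product with non-zero bracket converges (Theorem~\ref{thm:smooth}). For the usual differential star products the latter fact follows from Borel's lemma \cite{Wa19}. We prove it for arbitrary continuous cochains, which is the class in which the existence theorem holds.

The idea is to move the divergence into an equivalence transformation. We first perturb the ordering prescription by small oscillating bumps, in such a way that the high Taylor coefficients of all star monomials become linearly independent, with bounds. A second transformation can then replace a Taylor coefficient by the divergent tail of the series which follows it. Presenting an algebra by the tensor algebra over a linear lift is a standard device, see \cite{CQ}, and completed free algebras enter non-formal deformation theory in \cite{Pi}. Here the lift is chosen so that no relations remain.

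The limits of the result should be stated as well. The convergent products are not canonical, and their cochains are not bidifferential. For $\hbar\ne0$ the deformed algebra is isomorphic to a completed free algebra, so the geometry of $M$ is recorded by the family and not by a single fibre. Each fibre with real $\hbar$ has a $C^*$-norm, but we do not claim that these norms form a continuous field. Poisson structures which are merely smooth are not covered, and neither are the classes strictly between $\E(M)$ and $C^\infty(M)$.

Section~\ref{sec:spaces} introduces the function space and provides formal star products with suitable bounds. Section~\ref{sec:independence} contains the independence statement, which is the technical core. In Section~\ref{sec:convergence} we prove the convergence theorem and its optimality. Section~\ref{sec:examples} treats examples, among them locally noncommutative deformations of $\Rl^d$.

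\section{Extended Gevrey functions and formal star products}
\label{sec:spaces}

Throughout, $M$ is either a connected closed real-analytic manifold of dimension $d\geq2$ or the cube $[-1,1]^d$. We fix a real Poisson structure $\pi\neq0$, with $\{f,g\}=\pi^{ij}\partial_if\,\partial_jg$. On the cube, $\pi$ is supported in the interior. A \emph{star product} is an associative product \eqref{eq:star} on $C^\infty(M)[[\hbar]]$ with unit $1$ and continuous bilinear cochains $C_r$, such that $C_0(f,g)=fg$ and $C_1(f,g)-C_1(g,f)=\I\{f,g\}$. It is \emph{Hermitian} if $\overline{f\star g}=\bar g\star\bar f$. The letters $C$ and $c$ denote positive constants which may change from line to line.

\subsection{Function spaces and sequence spaces}

We cover $M$ by finitely many compact cubes in analytic charts, and write $\|u\|_j$ for the maximum of all derivatives of $u$ of order at most $j$ on these cubes.

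\begin{definition}
The space $\E=\E(M)$ consists of all $f\in C^\infty(M)$ for which there are $C,s$ with
\begin{equation}\label{eq:class}
 \|f\|_j\leq C\exp(j^s)\qquad\text{for all }j\in\Nl_0.
\end{equation}
We say that $\pi$ is of class $\E$ if its components satisfy such an estimate.
\end{definition}

This is the union of the extended Gevrey classes of \cite{PTT}. Factors of the form $C^jj!^C$ can be absorbed by increasing $s$. Hence $\E$ is an algebra, does not depend on the charts, and contains all Gevrey functions.

If $M$ is closed, we fix an analytic metric of volume one and a real orthonormal basis $e_0=1,e_1,e_2,\dots$ of eigenfunctions of the Laplacian, ordered by their eigenvalues $\mu_k$. On the cube we take the products of Chebyshev polynomials, ordered by total degree. Write $u=\sum_k\hat u(k)e_k$. For $k\geq1$ one has the standard estimates
\begin{equation}\label{eq:basis}
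 \|e_k\|_j\leq(Ck)^{j+C}j!,\qquad
 |\hat u(k)|\leq C^{j+1}j!\,k^{-j/d}\|u\|_j,
\end{equation}
the second one for even $j$. Indeed, $\mu_k$ is comparable to $k^{2/d}$ by Weyl's law. The first estimate follows from analytic elliptic regularity for the harmonic function $e_k(x)e^{t\sqrt{\mu_k}}$ on balls of radius $c/\sqrt{\mu_k}$ in $M\times\Rl$, and the second from $\mu_k^{j/2}\hat u(k)=\langle\Delta^{j/2}u,e_k\rangle$. On the cube one uses Markov's inequality and the substitution $x^i=\cos\vartheta^i$. We shall also use
\begin{equation}\label{eq:inf}
 \inf_{j\text{ even}}R^{-j}\exp(j^s)\leq C\exp\bigl(-\tfrac12(\log R)^{1+1/s}\bigr),\qquad R\geq1,
\end{equation}
which is obtained by taking the largest even $j\leq(\log R)^{1/s}$.

All estimates will be expressed in terms of the three scales
\[
 b_n:=2^{n^2},\qquad N_n:=\exp\bigl(2^{n^3}\bigr),\qquad
 W_\varepsilon(n):=\exp\bigl(2^{(1+\varepsilon)n^3}\bigr).
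\]
The first measures orders in $\hbar$, the second frequencies and sizes, and the third decay.

\begin{definition}
Consider numbers or functions which depend on $n\in\Nl$ and possibly on further parameters. The constants below may depend on neither.
\begin{items}
\item Numbers are moderate if their moduli are bounded by $N_{n+C}$. They are negligible if their moduli are bounded by $C/W_\varepsilon(n)$ for some $\varepsilon>0$.
\item Functions $u$ are admissible if $\|u\|_j\leq N_{n+C}^{\,j+1}\exp(j^C)$ for all $j$.
\end{items}
\end{definition}

These notions do not change if $n$ is shifted by a constant. Since $(n+C)^3\geq n^3+3Cn^2$, a product of $2^{Cn^2}$ moderate numbers is moderate. So is a sum of moderately many moderate numbers. Moreover,
\begin{equation}\label{eq:scales}
 \sum_n\frac{N_{n+C}\,W_\delta(n+C)}{W_\varepsilon(n)}<\infty
 \qquad\text{for all }C\text{ and }0<\delta<\varepsilon.
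\end{equation}
In particular, moderate multiples of negligible numbers are negligible.

A \emph{graded set} is a set $X$ with a map $\lev\colon X\to\Nl$ such that the number of elements of level $n$ is moderate. Let $\Lambda_\varepsilon(X)$ be the Banach space of all $a\colon X\to\Cl$ with
\[
 |a|_\varepsilon:=\sum_{x\in X}|a_x|\,W_\varepsilon(\lev x)<\infty,
\]
and let $\Lambda(X)$ be the inductive limit of these spaces for $\varepsilon\to0$. By \eqref{eq:scales} the inclusions are nuclear. Thus $\Lambda(X)$ is a complete nuclear (DF)-space, each bounded set is bounded in some $\Lambda_\varepsilon(X)$, and bounded linear or bilinear maps between such spaces are continuous, see \cite{Ja}. We call a family $(v_x)_{x\in X}$ in $\Lambda(X')$ \emph{tame} if for every $\varepsilon>0$ there are $\delta$ and $C$ with $|v_x|_\delta\leq CW_\varepsilon(\lev x)$. In this case $a\mapsto\sum_xa_xv_x$ is a continuous map $\Lambda(X)\to\Lambda(X')$. Multiplication by moderate numbers preserves tameness.

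We grade $\Nl_0$ by letting $\lev k$ be the least $n\geq1$ with $k\leq N_n$.

\begin{lemma}\label{lem:tame}
\begin{items}
\item Let $X$ be a graded set, and let the functions $u_x$ be admissible with $n=\lev x$. Then $(\hat u_x)_{x\in X}$ is tame in $\Lambda(\Nl_0)$.
\item The map $f\mapsto\hat f$ is a bijection $\E\to\Lambda(\Nl_0)$. Bounded sets correspond to sets on which \eqref{eq:class} holds uniformly.
\end{items}
\end{lemma}

\begin{proof}
If $\lev k=m\geq2$, then $2^{(m-1)^3}<\log k\leq2^{m^3}$. Therefore, for $k\geq1$,
\[
 \exp\bigl((\log k)^{1+\delta}\bigr)\leq W_\delta(\lev k)\leq C(\delta)\exp\bigl((\log k)^{1+2\delta}\bigr).
\]
For the first part put $N=N_{n+C}$, with the constant of admissibility. By \eqref{eq:basis} there is an $s$ with $|\hat u_x(k)|\leq CN(Nk^{-1/d})^j\exp(j^s)$ for even $j$. For $k\geq N^{2d}$, \eqref{eq:inf} gives
\[
 |\hat u_x(k)|\leq CN\exp\bigl(-c(\log k)^{1+1/s}\bigr).
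\]
These $k$ contribute at most $CN$ to $|\hat u_x|_\delta$ if $2\delta<1/s$. The remaining $k$ are moderately many, have level at most $n+C$, and carry moderate coefficients. By \eqref{eq:scales} they contribute at most $CW_\varepsilon(n)$ if $\delta<\varepsilon$.

Taking $n=1$, we see that a set with a uniform estimate \eqref{eq:class} is mapped to a bounded set. Conversely, if $|a|_\varepsilon\leq1$, then
\[
 \Bigl\|\sum_{k\geq1}a_ke_k\Bigr\|_j\leq\sup_{k\geq1}\,(Ck)^{j+C}j!\,e^{-(\log k)^{1+\varepsilon}}\leq C\exp(j^{2+1/\varepsilon}).\qedhere
\]
\end{proof}

From now on we identify $\E$ with $\Lambda(\Nl_0)$ and write $\E_\varepsilon$ for its Banach steps. By the second part of the lemma, bidifferential operators with coefficients of class $\E$ are continuous on $\E$.

A \emph{word} is a finite sequence $w=(k_1,\dots,k_\ell)$ of positive integers. Its level is the least $n\geq1$ with $\ell\leq2^n$ and $k_1,\dots,k_\ell\leq N_n$. There are at most $(N_n+1)^{2^n}$ words of level at most $n$, so the words form a graded set. We denote its sequence space by $\F$. Since $\lev(ww')\leq\max(\lev w,\lev w')+1$, we have $|aa'|_\delta\leq C|a|_\varepsilon|a'|_\varepsilon$ for the concatenation product whenever $\delta<\varepsilon$. Thus $\F$ is a locally convex algebra, a completion of the free algebra on countably many generators. The reversal $w\mapsto w^*$ of words extends to an antilinear involution. We regard $\E$ as a complemented linear subspace of $\F$ by identifying $e_0$ with the empty word and $e_k$ with the word $(k)$.

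\subsection{Star products of class $\E$}

The order condition in the next definition is a variant of the naturality condition of \cite{GR}.

\begin{definition}\label{def:classE}
A Hermitian star product with bidifferential cochains is of class $\E$ if the following holds for all $r\geq1$.
\begin{items}
\item $C_r$ vanishes outside $\supp\pi$ and has total order at most $2r$. Its part of total order $2r$ has the symbol $B(\xi,\eta)^r/r!$, where $C_1(f,g)=B(df,dg)$.
\item The coefficients of $C_r$ in the fixed charts satisfy $\|\cdot\|_j\leq\exp(C(r+j)^C)$, with $C$ independent of $r$ and $j$.
\end{items}
\end{definition}

\begin{proposition}\label{prop:exist}
Every Poisson structure of class $\E$ has a star product of class $\E$.
\end{proposition}

\begin{proof}
We follow Cattaneo, Felder and Tomassini and keep track of the bounds. Let $\varphi_x(y)=x+y+O(y^2)$ be the exponential map of the metric, with $\varphi_x(y)=x+y$ on the cube. Let $\pi_x$ be the Taylor series in $y$ of $\varphi_x^*\pi$. The flat connection on jets has the form $\sum_idx^i(\partial/\partial x^i+\xi_i)$, with formal vector fields $\xi_i=-\partial/\partial y^i+O(y)$. With Kontsevich's formality maps $U_n$ and $\nu=\I\hbar/2$, set
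\[
 *=\sum_j\frac{\nu^j}{j!}U_j(\pi_x^j),\qquad
 A_i=\sum_j\frac{\nu^j}{j!}U_{j+1}(\xi_i,\pi_x^j),\qquad
 F_{ik}=\sum_j\frac{\nu^j}{j!}U_{j+2}(\xi_i,\xi_k,\pi_x^j),
\]
where $\pi_x^j$ stands for $j$ equal arguments. We use the following facts from \cite[Propositions 3.3, 4.2, 4.4]{CFT1} and \cite[Sections 2--5, 7.1]{CFT2}. The operation $*$ is a unital associative product on the bundle with fibre $\Cl[[y,\hbar]]$. The connection $D=\sum_idx^i(\partial/\partial x^i+A_i)$ and the two-form $F$ are globally defined. $D$ is a derivation of $*$, and $D^2=[F,\cdot\,]$, $DF=0$, $F=O(\hbar)$. The constant part of $\xi_i$ contributes to $A_i$ only for $j=0$. Finally, for every one-form $\gamma$ the connection $\bar D=D+[\gamma,\cdot\,]$ satisfies $\bar D^2=[\Omega,\cdot\,]$ and $\bar D\Omega=0$, where $\Omega=F+D\gamma+\gamma*\gamma$.

Give $y$ the degree $1$ and $\hbar$ the degree $2$. The $j$-th terms of $*$, $A_i$, $F_{ik}$ are sums over graphs with $2j$, $2j+1$, $2j+2$ edges, and each edge is one $y$-derivative. Hence $*$ does not lower the degree, and its degree preserving part is the Moyal product of $\pi(x)$. Likewise $D=-\delta+D'$, where $\delta=\sum_idx^i\partial/\partial y^i$ and $D'$ does not lower the degree. Let $\delta^{-1}$ be Fedosov's homotopy \cite{Fe}, which raises the degree by one. Define $\gamma$, and $\tilde f$ for a function $f$, by the recursions
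\begin{equation}\label{eq:fedosov}
 \gamma=\delta^{-1}(F+D'\gamma+\gamma*\gamma),\qquad
 \tilde f=f+\delta^{-1}(D'\tilde f+[\gamma,\tilde f]).
\end{equation}
A form $\omega$ of positive form degree with $\delta^{-1}\omega=0$ and $\bar D\omega=0$ satisfies $\omega=\delta^{-1}(\bar D+\delta)\omega$, and so vanishes. As in \cite{Fe}, this applies first to $\Omega$ and then to $\bar D\tilde f$. Thus $\tilde f$ is the unique flat section with value $f$ at $y=0$, and $f\star g:=(\tilde f*\tilde g)|_{y=0}$ is associative and unital. It is the pointwise product outside $\supp\pi$. The part of $\tilde f$ of degree $n$ is a differential operator of order at most $n$ in $f$, with principal part $(y\cdot\partial_x)^nf/n!$. This proves condition \textit{i.)}, with $B=\frac{\I}{2}\pi$.

The reflection $z\mapsto-\bar z$ of the upper half-plane shows that reversing the $m$ function arguments of $U_n$ multiplies it by $(-1)^{n+1+m(m-1)/2}$. Hence complex conjugation reverses $*$, the $A_i$ are even in $\nu$, and $F$ is odd in $\nu$. Then \eqref{eq:fedosov} gives $\bar\gamma=-\gamma$, and $f\mapsto\tilde f$ is real. So $\star$ is Hermitian.

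It remains to prove the bounds. The weight of a graph with $e$ edges has modulus at most $2^e$. Indeed, up to a factor of modulus at most one, it is the integral of the normalized volume form of the $e$-torus, pulled back by the angles $\arg((z'-z)(\bar z'-z))$. Prescribing these angles imposes $e$ quadratic equations on $e$ real coordinates, so a regular fibre has at most $2^e$ points by B\'ezout's theorem. By the chain rule, the Taylor coefficients of order $p$ of $\pi_x$ and $\xi_i$ satisfy $\|\cdot\|_j\leq C\exp((p+j)^s)$ for some $s\geq1$.

Fix $t\geq1$. In degrees up to $t$, each of $*$, $A_i$, $F$ consists of at most $\exp(Ct^2)$ terms. Each term has a numerical factor of size at most $\exp(Ct^2)$, and contains at most $t+2$ Taylor coefficients, of orders at most $2t+2$. For $i\leq t$, let $h_i$ be one plus the sum of the norms $\|\cdot\|_{t-i}$ of the coefficients of $\gamma$ in degrees up to $i$. Since $D'$ contains only one $x$-derivative, \eqref{eq:fedosov} gives
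\[
 h_0=1,\qquad h_i\leq E\Bigl(h_{i-1}+\max_{a+b<i}h_ah_b\Bigr),\qquad E=\exp(Ct^{s+2}).
\]
Hence $h_i\leq(2E)^i$. The corresponding sums $h'_i$ for the coefficients of the differential operator $f\mapsto\tilde f$ satisfy $h'_i\leq Eh_th'_{i-1}$. Thus they are at most $\exp(Ct^{s+4})$. Taking $t=2r+j$ proves condition \textit{ii.)}.
\end{proof}

We need one estimate for iterated products, and a normalization on a small ball.

\begin{lemma}\label{lem:product}
Let $\star$ be of class $\E$, and let $u$ be the coefficient of $\hbar^r$ in $u_1\star\dots\star u_\ell$.
\begin{items}
\item $u$ is given by a polydifferential operator of total order at most $2r$. At a point $p$, its part of order $2r$ is that of the exponential product with constant coefficients $B(p)$.
\item One has $\|u\|_j\leq\exp(C(\ell+r+j)^C)\prod_t\|u_t\|_{j+2r}$. In particular, $u$ is admissible if the $u_t$ are admissible and $\ell,r\leq2^{Cn^2}$.
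\item If in a chart each $u_t$ is replaced by $u_te^{\I\eta_tx^1}$, the coefficient has the form $ve^{\I(\eta_1+\dots+\eta_\ell)x^1}$. In this chart $v$ obeys the same bound, multiplied by $(1+\sum_t|\eta_t|)^{2r}$.
\end{items}
\end{lemma}

\begin{proof}
The function $u$ is a sum of at most $(r+1)^\ell$ compositions of $\ell-1$ cochains whose indices add up to $r$. A derivative which falls on a coefficient lowers the total order, which gives the first part. By the Leibniz rule each cochain contributes a factor of at most $\exp(C(1+r+j)^C)$, which gives the estimate in the second part. Admissibility follows from $\ell j^C\leq\ell^2+j^{2C}$ and the rules for moderate numbers. For the third part, replace $\partial_1$ by $\partial_1+\I\eta$ in each argument of each cochain, where $\eta$ is the frequency of that argument.
\end{proof}

\begin{lemma}\label{lem:wick}
Let $\star$ be of class $\E$. There is a real differential operator $Z$ of second order such that $e^{-\hbar Z}(e^{\hbar Z}f\star e^{\hbar Z}g)$ is of class $\E$ and has the following property. On some coordinate ball $O\subset\supp\pi$, with $z=x^1+\I x^2$,
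\begin{equation}\label{eq:wick}
 B(dz,dz)=B(d\bar z,d\bar z)=B(d\bar z,dz)=0,\qquad
 \theta:=B(dz,d\bar z),\quad|\theta|\geq c.
\end{equation}
\end{lemma}

\begin{proof}
As $\star$ is Hermitian, $B=\operatorname{Re}B+\frac{\I}{2}\pi$ with $\operatorname{Re}B$ symmetric. After renumbering the coordinates, choose $O$ such that $\pi^{12}\neq0$ near its closure. Let $\phi$ be a real Gevrey function supported in this neighbourhood and equal to $1$ on $O$. Put
\[
 Z=\tfrac12\phi\sum_{i,j=1}^2\bigl(\operatorname{Re}B^{ij}-\tfrac12\pi^{12}\delta^{ij}\bigr)\partial_i\partial_j .
\]
The top order symbol $e^{\hbar B(\xi,\eta)}$ gets multiplied by $e^{\hbar(Z(\xi)+Z(\eta)-Z(\xi+\eta))}$, so $B^{ij}$ is replaced by $B^{ij}-2Z^{ij}$. The bounds in Definition~\ref{def:classE} are preserved by the Leibniz rule. On $O$ we obtain $B^{11}=B^{22}=\frac12\pi^{12}$ and $B^{12}=-B^{21}=\frac{\I}{2}\pi^{12}$. This is \eqref{eq:wick} with $\theta=2\pi^{12}$.
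\end{proof}

\section{Taylor coefficients of star monomials}
\label{sec:independence}

In this section $\star$ is of class $\E$ and satisfies \eqref{eq:wick}. The construction depends on a large integer $n_0\geq3$, to be fixed at the end. All constants are independent of $n_0$.

\subsection{Perturbation of the ordering}

For $n\geq n_0$ let
\[
 I_n:=\bigl\{(w,m)\bigm| w\text{ a word of length}\geq2,\ \lev w\leq n,\ b_n\leq m<b_{n+1}\bigr\}.
\]
Then $\#I_n\leq b_{n+1}(N_n+1)^{2^n}\leq N_{n+1}^{1/2}$. Thus $I=\bigcup_nI_n$ is a graded set, with $I_n$ as its level $n$. Since $\sum_nN_{n+1}^{-1/2}$ converges, for large $n_0$ we can choose pairwise disjoint balls $O_\alpha\subset O$, $\alpha\in I$, such that $O_\alpha$ has radius $1/N_{n+1}$ for $\alpha\in I_n$. Let $p_\alpha$ be the centre of $O_\alpha$. When working in $O_\alpha$, we translate the coordinates so that $p_\alpha=0$.

Fix real Gevrey functions $\chi,\psi$ supported in the open unit ball, with $\psi(0)=1$ and $\chi=1$ near $\supp\psi$. Let $\alpha=(w,m)\in I_n$, with $w=(k_1,\dots,k_\ell)$. We put $\chi_\alpha(x)=\chi(N_{n+1}x)$ and $\psi_\alpha(x)=\psi(N_{n+1}x)$. To each position $t=1,\dots,\ell$ we attach a monomial $P_t$, an order $a_t$ and a frequency $\tau_t$. With $r=\ell(\ell-1)/2$ they are
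\begin{align*}
 P_1&=z^{\ell-1}, & a_1&=m-r-(\ell-1)b_{n-1},\\
 P_t&=\bar z^{\,\ell-t+1}z^{\ell-t}, & a_t&=b_{n-1}\qquad(t\geq2),
\end{align*}
and $\tau_t=2N_{n+3}4^{nt}$. The frequencies are moderate. Since $\ell\leq2^n$, we have $\ell b_{n-1}+r\leq b_n$, and so
\begin{equation}\label{eq:orders}
 a_t\geq b_{n-1},\qquad\sum_ta_t+r=m,\qquad\sum_t\deg P_t=2r.
\end{equation}
The frequencies will detect which factors occur in a product. The monomials detect their order, as follows.

\begin{lemma}\label{lem:order}
Let $\bullet$ be the exponential product with constant coefficients $B(p_\alpha)$. Then
\[
 (P_1\bullet\dots\bullet P_\ell)(0)=\hbar^r\kappa_\alpha,\qquad
 \kappa_\alpha:=\theta(p_\alpha)^r\prod_{j=0}^{\ell-1}j!\,.
\]
The product of the same factors in any other order vanishes at $0$.
\end{lemma}

\begin{proof}
By \eqref{eq:wick}, on polynomials in $z,\bar z$ we have $P\bullet Q=\sum_j\frac{(\hbar\theta)^j}{j!}\partial_z^jP\,\partial_{\bar z}^jQ$. After setting $z=0$, left multiplication by $\bar z^az^b$ becomes the operator $\bar z^a(\hbar\theta\partial_{\bar z})^b$ on polynomials in $\bar z$. We apply the factors to $1$, from right to left. For $t\geq2$, $P_t$ raises the degree by one and kills all degrees below $\ell-t$. The factor $P_1$ kills all degrees below $\ell-1$, so in a non-zero product it acts last. The other factors meet the degrees $0,1,\dots,\ell-2$ in turn, which forces the sequence $P_\ell,P_{\ell-1},\dots,P_2$. In this order, the factor which meets the degree $j$ contributes $(\hbar\theta)^jj!$.
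\end{proof}

The real functions
\[
 g_{\alpha,t}:=\chi_\alpha\bigl(P_te^{\I\tau_tx^1}+\bar P_te^{-\I\tau_tx^1}\bigr)
\]
are admissible. We define
\begin{equation}\label{eq:T}
 Tf:=f+\sum_{\alpha\in I}\sum_{t=1}^{\ell}\hbar^{a_t}\hat f(k_t)\,g_{\alpha,t},
\end{equation}
where $\ell$, $a_t$, $k_t$ are those of $\alpha$. By \eqref{eq:orders}, only the levels up to $n+1$ contribute to the orders below $b_{n+1}$. So $T=\id+\sum_{i\geq1}\hbar^iT_i$ with real operators $T_i$ of finite rank, and $T1=1$. Consider the equivalent product $f\circ g:=T^{-1}(Tf\star Tg)$, whose cochains are continuous on $\E$. Its monomials are
\[
 \mathsf c(w):=e_{k_1}\circ\dots\circ e_{k_\ell}
 =T^{-1}(Te_{k_1}\star\dots\star Te_{k_\ell})
 =\sum_{m=0}^\infty\hbar^m\mathsf c_m(w).
\]
We have $\overline{\mathsf c_m(w)}=\mathsf c_m(w^*)$. For $m\geq1$, $\mathsf c_m(w)$ is supported in $\supp\pi$.

\begin{lemma}\label{lem:admissible}
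The functions $\mathsf c_m(w)$ with $\lev w\leq n$ and $m<b_{n+1}$ are admissible.
\end{lemma}

\begin{proof}
For $1\leq i<b_{n+1}$, the operator $T_i$ has moderately many terms. It therefore maps functions with moderate norm $\|\cdot\|_0$ to admissible functions. The $e_k$ with $k\leq N_n$ are admissible by \eqref{eq:basis}. So Lemma~\ref{lem:product} shows that the coefficients of $Te_{k_1}\star\dots\star Te_{k_\ell}$ of order below $b_{n+1}$ are admissible. The coefficient of $\hbar^i$ in $T^{-1}$ is a signed sum of at most $2^i$ compositions of at most $i$ of the operators $T_1,\dots,T_i$. Their operator norms for $\|\cdot\|_0$ are moderate, and so is a product of $b_{n+1}$ such norms. The claim follows.
\end{proof}

For $\alpha=(w,m)\in I$ we abbreviate $\mathsf c_\alpha:=\mathsf c_m(w)$. By Lemma~\ref{lem:tame}, this family is tame.

\subsection{Construction of a left inverse}

The functions $\mathsf c_\alpha$ are not only linearly independent. They form a basis of a complemented subspace of $\E$.

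\begin{proposition}\label{prop:left}
For sufficiently large $n_0$ there is a continuous linear map $L=(L_\alpha)_{\alpha\in I}\colon\E\to\Lambda(I)$ such that
\[
 L_\alpha(\mathsf c_{\alpha'})=\delta_{\alpha\alpha'},\qquad
 L(1)=0,\qquad
 \overline{L_{(w,m)}(f)}=L_{(w^*,m)}(\bar f).
\]
\end{proposition}

We first construct an approximate left inverse. Let $\mathfrak F$ be the Fourier transform in the coordinates of $O_\alpha$. For $\alpha\in I_n$ put $\tau=\tau_1+\dots+\tau_\ell$ and
\begin{equation}\label{eq:lambda}
 \lambda_\alpha(f):=\frac1{(2\pi)^d\kappa_\alpha}
 \int_{|\xi-(\tau,0,\dots,0)|\leq N_{n+3}}
 \mathfrak F\bigl[\psi_\alpha\cdot(f-f(p_\alpha))\bigr](\xi)\,d\xi .
\end{equation}
The number $1/\kappa_\alpha$ is moderate, so $|\lambda_\alpha(f)|\leq N_{n+C}\|f\|_0$.

\begin{lemma}\label{lem:tail}
\begin{items}
\item Let $v$ be supported in $O_\alpha$, with
\begin{equation}\label{eq:slow}
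 \|v\|_j\leq N_{n+C}\,N_{n+2}^{\,j}\exp(j^s)\qquad\text{for all }j.
\end{equation}
Then $\int_{|\xi|\geq N_{n+3}}|\mathfrak Fv|\,d\xi$ is negligible.
\item The map $\lambda=(\lambda_\alpha)\colon\E\to\Lambda(I)$ is continuous.
\end{items}
\end{lemma}

\begin{proof}
Integration by parts gives $|\mathfrak Fv(\xi)|\leq N_{n+C}(\sqrt d\,N_{n+2}/|\xi|)^j\exp(j^s)$. For $|\xi|\geq N_{n+3}$ the bracket is at most $|\xi|^{-1/2}$. By \eqref{eq:inf},
\[
 |\mathfrak Fv(\xi)|\leq N_{n+C}\exp\bigl(-c(\log|\xi|)^{1+1/s}\bigr).
\]
Thus the integral is at most $C/W_{1/(2s)}(n)$. If $f$ ranges over a bounded subset of $\E$, then $\psi_\alpha\cdot(f-f(p_\alpha))$ satisfies \eqref{eq:slow} uniformly. The domain of integration in \eqref{eq:lambda} lies in $|\xi|\geq N_{n+3}$. So $\lambda_\alpha(f)$ is uniformly negligible, and $\lambda$ is bounded by \eqref{eq:scales}.
\end{proof}

Let $\alpha=(w,m)$ and $\alpha'=(w',m')$, with words of lengths $\ell$ and $\ell'$. We write $\alpha\prec\alpha'$ if $\lev\alpha<\lev\alpha'$, or if the levels agree and $m+\ell<m'+\ell'$.

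\begin{lemma}\label{lem:triangular}
There is a decomposition $\lambda_\alpha(\mathsf c_{\alpha'})=\delta_{\alpha\alpha'}+Y_{\alpha\alpha'}+K_{\alpha\alpha'}$ with the following properties.
\begin{items}
\item $Y_{\alpha\alpha'}$ vanishes unless $\alpha\prec\alpha'$, and it is moderate with respect to $\lev\alpha'$.
\item $K_{\alpha\alpha'}$ is negligible with respect to $\lev\alpha$, uniformly in $\alpha'$.
\end{items}
\end{lemma}

\begin{proof}
Let $n=\lev\alpha$. If $\lev\alpha'>n$, we put the whole entry into $Y$. It is moderate by Lemma~\ref{lem:admissible}. Now let $\lev\alpha'\leq n$ and $w'=(k'_1,\dots,k'_{\ell'})$. The balls are disjoint, so near $\supp\psi_\alpha$ we have
\[
 Te_k=e_k+\sum_{t\,:\,k_t=k}\hbar^{a_t}\bigl(P_te^{\I\tau_tx^1}+\bar P_te^{-\I\tau_tx^1}\bigr).
\]
We insert this into the first term on the right of
\begin{equation}\label{eq:split}
 \mathsf c(w')=Te_{k'_1}\star\dots\star Te_{k'_{\ell'}}-(T-\id)\mathsf c(w')
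\end{equation}
and expand, using that $\star$ is differential. The coefficient of $\hbar^{m'}$ becomes a sum of at most $(2\ell+1)^{\ell'}$ terms
\[
 ve^{\I\eta x^1},\qquad\eta=\sum_t\nu_t\tau_t,\qquad|\nu_t|\leq2^n.
\]
Here $\nu_t$ is the number of factors $P_te^{\I\tau_tx^1}$ minus the number of their conjugates.

We estimate $v$ by Lemma~\ref{lem:product}, \textit{iii.)} and \eqref{eq:basis}. Recall that $\ell'\leq2^n$, $m'<b_{n+1}$ and $k'_t\leq N_n$. All derivatives of the $P_t$ are moderate, and the frequencies enter only through a moderate factor. The only factor which is not of the form $N_{n+C}\exp(j^C)$ is $(CN_n)^{\ell'j}\leq N_{n+1}^j$. Hence $\psi_\alpha v$ satisfies \eqref{eq:slow} with fixed constants.

Near $\supp\psi_\alpha$, the coefficient of $\hbar^{m'}$ in the second term of \eqref{eq:split} is a combination of the $g_{\alpha,t}$ with moderate coefficients. The constant $\mathsf c_{\alpha'}(p_\alpha)$ subtracted in \eqref{eq:lambda} is moderate as well. These give further terms $ve^{\I\eta x^1}$ with the same bounds, in which at most one $\nu_t$ is non-zero.

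Call a term \emph{resonant} if all $\nu_t$ equal $1$. The further terms are not resonant, because $\ell\geq2$. For a non-resonant term, $|\nu_t-1|<4^n$ implies that $\eta-\tau$ is a non-zero multiple of $2N_{n+3}$. By Lemma~\ref{lem:tail}, its contribution to \eqref{eq:lambda} is negligible. By the same lemma and Fourier inversion, a resonant term contributes $v(p_\alpha)/\kappa_\alpha$, up to a negligible error. Let $K_{\alpha\alpha'}$ be the sum of all these negligible contributions. What remains is the moderate number
\begin{equation}\label{eq:main}
 \kappa_\alpha^{-1}\sum_{\text{resonant}}v(p_\alpha).
\end{equation}

A resonant term contains each $P_te^{\I\tau_tx^1}$ at least once, so $\ell'\geq\ell$. By \eqref{eq:orders}, its factors vanish at $p_\alpha$ to a total order of at least $2r$. By Lemma~\ref{lem:product}, \textit{i.)}, $v(p_\alpha)$ vanishes unless the star product contributes at least $r$ powers of $\hbar$. In that case $m'\geq r+\sum_ta_t=m$. Thus \eqref{eq:main} vanishes unless $\ell'\geq\ell$ and $m'\geq m$, and the second inequality forces $\lev\alpha'=n$.

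Finally, let $\ell'=\ell$ and $m'=m$. Then the factors are exactly the $P_te^{\I\tau_tx^1}$, in some order, and the star product contributes $\hbar^r$. At $p_\alpha$ all $2r$ derivatives have to fall on the monomials. By Lemma~\ref{lem:order} only the order $1,\dots,\ell$ contributes, with $v(p_\alpha)=\kappa_\alpha$. This order occurs in the expansion if and only if $k'_t=k_t$ for all $t$. Hence \eqref{eq:main} equals $\delta_{\alpha\alpha'}$ in this case. We define $Y_{\alpha\alpha'}$ as \eqref{eq:main} minus $\delta_{\alpha\alpha'}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:left}]
A chain for $\prec$ which ends at level $n$ has at most $2^{Cn^2}$ elements, taken from a set of moderate cardinality. So a column of $(1+Y)^{-1}=\sum_i(-Y)^i$ with index in $I_n$ is supported in the levels up to $n$, and has moderate entries. The same is true of $1+Y$. By \eqref{eq:scales}, both matrices are bounded from $\Lambda_\varepsilon(I)$ to $\Lambda_\delta(I)$ whenever $\delta<\varepsilon$, uniformly in $n_0$. They define mutually inverse automorphisms of $\Lambda(I)$.

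Choose $\varepsilon_1$ with $|K_{\alpha\alpha'}|\leq C/W_{3\varepsilon_1}(\lev\alpha)$. By \eqref{eq:scales}, the norm of $K\colon\ell^1(I)\to\Lambda_{2\varepsilon_1}(I)$ tends to zero as $n_0\to\infty$. Take $n_0$ so large that $K':=(1+Y)^{-1}K$ has norm at most $\frac12$ from $\ell^1(I)$ to $\Lambda_{\varepsilon_1}(I)$. Then $K'$ has norm at most $\frac12$ on every $\Lambda_\varepsilon(I)$ with $\varepsilon\leq\varepsilon_1$. Thus $1+Y+K=(1+Y)(1+K')$ is an automorphism of $\Lambda(I)$, and
\[
 L':=(1+Y+K)^{-1}\lambda
\]
has the first two properties. Since $\overline{\mathsf c_m(w)}=\mathsf c_m(w^*)$, so does the map with components $f\mapsto\overline{L'_{(w^*,m)}(\bar f)}$. The mean of the two maps has all three properties.
\end{proof}

\section{Convergent star products}
\label{sec:convergence}

\subsection{The convergence theorem}

We can now prove the main result. Recall that star products of class $\E$ exist by Proposition~\ref{prop:exist}.

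\begin{theorem}\label{thm:main}
Let $\pi\ne0$ be a Poisson structure of class $\E$ on $M$. Every star product of class $\E$ for $\pi$ is equivalent to a Hermitian star product $f\star_\hbar g=\sum_r\hbar^rC'_r(f,g)$ with the following properties.
\begin{items}
\item The series converges in $\E$ for all $f,g\in\E$ and all $\hbar\in\Cl$. More precisely, for every $\varepsilon>0$ there is a $\delta>0$ such that
\begin{equation}\label{eq:entire}
 \sum_{r=0}^\infty\rho^r|C'_r(f,g)|_\delta\leq C(\rho,\varepsilon)\,|f|_\varepsilon|g|_\varepsilon\qquad\text{for all }\rho>0.
\end{equation}
\item For each $\hbar\in\Cl$ the sum is a jointly continuous associative product on $\E$ with unit $1$. It satisfies $\overline{f\star_\hbar g}=\bar g\star_{\bar\hbar}\bar f$, and $f\star_\hbar g=fg$ outside $\supp\pi$.
\item For $\hbar\neq0$, $(\E,\star_\hbar)$ is isomorphic to $\F$ as a locally convex algebra, and as a ${}^*$-algebra if $\hbar$ is real.
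\end{items}
The equivalence is $e^{\hbar Z}(\id+\sum_{i\geq1}\hbar^iG_i)$, with $Z$ as in Lemma~\ref{lem:wick}. Each $G_if$ is a finite sum $\sum_{k\geq1}\hat f(k)h_{ik}$, with real functions $h_{ik}\in\E$ supported in $\supp\pi$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:wick} and use the notation of Section~\ref{sec:independence}. The product will be transported from $\F$ by a linear isomorphism which is singular at $\hbar=0$.

\smallskip\noindent\emph{Step 1: the maps.}
For a word $w$ of length at least $2$, let $n(w)=\max(\lev w,n_0)$. For $n\geq n(w)$ we consider the $\E$-valued polynomials
\[
 p_n(w):=\sum_{m<b_n}\hbar^m\mathsf c_m(w),\qquad q_n(w):=p_{n+1}(w)-p_n(w),
\]
and write $L_{w,n}$ for $L_{(w,b_n)}$. With sums running over all such pairs $(w,n)$, define $\Psi\colon\E\to\F$ and $S\colon\E\to\E$ by
\begin{align*}
 \Psi f&:=f+\sum_{w,n}\hbar^{-b_n}L_{w,n}(f)\,\bigl(w-p_{n+1}(w)\bigr),\\
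 Sf&:=f-\sum_{w,n}\hbar^{-b_n}L_{w,n}(f)\,q_{n+1}(w).
\end{align*}
Define $\Phi\colon\F\to\E$ by $\Phi=S$ on $\E\subset\F$, and on the longer words by
\[
 \Phi w:=Sp_{n(w)}(w)+q_{n(w)}(w).
\]
The powers $\hbar^m$ with $|m|\leq b_{n+2}$ are bounded by $CN_n$, locally uniformly in $\hbar\neq0$. For $m\geq0$ this also holds near $\hbar=0$. By Lemmas~\ref{lem:tame} and~\ref{lem:admissible}, all families in these formulas are therefore tame. Since $L$ is continuous, each of $\Psi$, $S$, $\Phi$ maps any Banach step boundedly into a Banach step which does not depend on $\hbar$. The bounds and the convergence of the sums are locally uniform in $\hbar$. Hence $\Psi$ is holomorphic on $\Cl\setminus\{0\}$. The maps $S$ and $\Phi$ contain no negative powers of $\hbar$ and are entire.

\smallskip\noindent\emph{Step 2: $\Phi$ and $\Psi$ are inverse to each other for $\hbar\neq0$.}
By Proposition~\ref{prop:left}, $L_{w',n'}(q_n(w))$ equals $\hbar^{b_n}$ for $(w',n')=(w,n)$ and vanishes otherwise. Thus
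\[
 Sq_n(w)=q_n(w)-q_{n+1}(w),\qquad\Psi q_n(w)=w-p_n(w).
\]
The first identity gives $\Phi(w-p_n(w))=q_n(w)$, by induction on $n\geq n(w)$. It follows that
\begin{align*}
 \Phi\Psi f&=Sf+\sum_{w,n}\hbar^{-b_n}L_{w,n}(f)\,q_{n+1}(w)=f,\\
 \Psi Sf&=\Psi f-\sum_{w,n}\hbar^{-b_n}L_{w,n}(f)\,\bigl(w-p_{n+1}(w)\bigr)=f.
\end{align*}
Consequently also $\Psi\Phi w=p_{n(w)}(w)+\Psi q_{n(w)}(w)=w$. Therefore
\begin{equation}\label{eq:product}
 f\star_\hbar g:=\Phi(\Psi f\cdot\Psi g),\qquad\hbar\neq0,
\end{equation}
is a continuous associative product, and the resulting algebra is isomorphic to $\F$. The other two properties of $L$ give $\Psi1=1$ and $(\Psi_\hbar f)^*=\Psi_{\bar\hbar}\bar f$. This proves the statements on the unit and the involution. For every $\varepsilon$ there is a $\delta$ such that \eqref{eq:product} is a holomorphic family of bounded bilinear maps $\E_\varepsilon\times\E_\varepsilon\to\E_\delta$.

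\smallskip\noindent\emph{Step 3: the singularity at $\hbar=0$ is removable.}
For fixed $m$, the family $(\mathsf c_m(w))_w$ is tame by Lemma~\ref{lem:admissible}. So $w\mapsto\mathsf c(w)$ extends to a continuous homomorphism $\mathsf c\colon\F\to(\E[[\hbar]],\circ)$, which is the identity on $\E$. As formal power series,
\[
 S\mathsf c(w)=Sp_{n(w)}(w)+\sum_{n\geq n(w)}\bigl(q_n(w)-q_{n+1}(w)\bigr)=\Phi w.
\]
By continuity of the coefficients, the Taylor series of $\Phi$ is $S\mathsf c$. The term $(w,n)$ of $S$ is divisible by $\hbar^{b_{n+1}-b_n}$. Hence $S=\id+\sum_{i\geq1}\hbar^iS_i$ with operators $S_i$ of finite rank, and $S$ has a formal inverse.

Let $\mathcal D$ be the space of all $f\in\E$ for which only finitely many $L_\alpha(f)$ are non-zero. It is dense, since it contains $f-\sum_{\lev\alpha>n}L_\alpha(f)\mathsf c_\alpha$ for every $f$ and $n$. For $f\in\mathcal D$, $\Psi f$ is a Laurent polynomial in $\hbar$. The identity $\Phi\Psi f=f$ then gives $\mathsf c(\Psi f)=S^{-1}f$ as formal Laurent series. So for $f,g\in\mathcal D$ the Laurent series of \eqref{eq:product} is
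\begin{equation}\label{eq:laurent}
 S\bigl(S^{-1}f\circ S^{-1}g\bigr)=G^{-1}(Gf\star Gg),\qquad G:=TS^{-1}.
\end{equation}
The Laurent coefficients of \eqref{eq:product} and the coefficients of \eqref{eq:laurent} are continuous bilinear maps on $\E$. Hence they agree for all $f,g$. In particular there are no negative powers. Thus \eqref{eq:product} is entire with Taylor series \eqref{eq:laurent}, and Cauchy's inequalities give \eqref{eq:entire}.

\smallskip\noindent\emph{Step 4: extension of the cochains to smooth functions.}
So far the coefficients of $G$ are only known to be continuous on $\E$. By tameness, all $g_{\alpha,t}$ and $\mathsf c_\alpha$ lie in one Banach step $\E_{\varepsilon_0}$. Let $\mathcal R$ be the real algebra of continuous real finite rank operators on $\E$ which kill $1$ and whose range consists of elements of $\E_{\varepsilon_0}$ supported in $\supp\pi$. The coefficients of $T-\id$ and $S-\id$, and hence those of $G-\id$, belong to $\mathcal R$.

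Let $\Pi_k$ be the projection onto the span of $e_0,\dots,e_k$. For $k\to\infty$, $\id-\Pi_k$ tends to zero in norm from $\E_\varepsilon$ to $\E_{\varepsilon/2}$. So for $R\in\mathcal R$ we have $R\Pi_k\to R$ in norm from any $\E_\varepsilon$ to $\E_{\varepsilon_0}$. We choose $X_1,X_2,\ldots\in\mathcal R$ recursively. If $R$ is the coefficient of $\hbar^i$ in $Ge^{\hbar X_1}\cdots e^{\hbar^{i-1}X_{i-1}}$, put $X_i=R\Pi_k-R$, with $k$ so large that $X_i\colon\E_{\varepsilon_0/i}\to\E_{\varepsilon_0}$ has norm at most $1/i!$. On each $\E_\varepsilon$ with $\varepsilon\leq\varepsilon_0$, the product
\[
 H:=e^{\hbar X_1}e^{\hbar^2X_2}e^{\hbar^3X_3}\cdots
\]
converges to an entire function with invertible values. It has real coefficients and fixes $1$. We replace $G$ by $GH$ and $f\star_\hbar g$ by $H^{-1}(Hf\star_\hbar Hg)$. This preserves the conclusions of Steps 2 and 3. The coefficients of the new $G$ are the operators $R\Pi_k$, which have the form stated in the theorem. They are continuous on $C^\infty(M)$, so \eqref{eq:laurent} is a star product. Outside $\supp\pi$ we have $Gf=f$ and $G^{-1}f=f$, so the product is pointwise there.
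\end{proof}

Distributions and representations come along with the algebra.

\begin{corollary}
Let $\star_\hbar$ be as in Theorem~\ref{thm:main}.
\begin{items}
\item The Fr\'echet space $\E'$, which contains $C^\infty(M)'$, is a bimodule over $(\E,\star_\hbar)$. The module maps are separately continuous and entire in $\hbar$, and they are the usual ones for $\hbar=0$.
\item For real $\hbar$, the ${}^*$-algebra $(\E,\star_\hbar)$ has a faithful continuous ${}^*$-representation by bounded operators on a Hilbert space.
\end{items}
\end{corollary}

\begin{proof}
For the first part set $(f\cdot u\cdot g)(h)=u(g\star_\hbar h\star_\hbar f)$ and use \eqref{eq:entire}. The second part is clear for $\hbar=0$. For $\hbar\ne0$ we have to prove it for $\F$. Send finitely many generators to Hermitian matrices of norm at most one, and the others to zero. This gives a ${}^*$-representation bounded by the $\ell^1$-norm. Suppose that $a\in\F$ vanishes in all of them. Scaling the matrices, we see that each homogeneous part of $a$, restricted to finitely many generators, vanishes on all Hermitian matrices. It then vanishes on all complex matrices of all sizes, so it is zero. The direct sum of these representations is therefore faithful.
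\end{proof}

\subsection{Optimality}

No choice of equivalence transformation allows one to replace $\E$ by $C^\infty(M)$. In fact the cochains cannot obey any fixed growth bound there.

\begin{theorem}\label{thm:smooth}
Let $\sum_r\hbar^rC_r$ be a star product for a smooth Poisson structure $\pi\neq0$ on $M$, and let $(\gamma_r)$ be any sequence of positive numbers. Then there are $f,g\in C^\infty(M)$ such that the sequence $\rho^r\gamma_rC_r(f,g)$ is unbounded in $C^\infty(M)$ for every $\rho>0$. In particular, there are $f,g$ for which \eqref{eq:star} diverges in $C^\infty(M)$ for every $\hbar\neq0$.
\end{theorem}

\begin{proof}
Suppose not. By Baire's theorem there is a rational $\rho>0$ for which the sequence is bounded on a non-meagre set of pairs $(f,g)$. For each $j$, the lower semicontinuous function $\sup_r\rho^r\gamma_r\|C_r(f,g)\|_j$ is then bounded on an open set. By bilinearity it is bounded near $(0,0)$. So for each $j$ there is a $j'$, \emph{independent of $r$}, with
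\[
 \|C_r(f,g)\|_j\leq C(r,j)\,\|f\|_{j'}\|g\|_{j'}.
\]
Using this twice, we find a $k$ such that every map $f\mapsto C_a(u,C_b(f,v))$, with $u,v$ smooth and $a,b$ arbitrary, is bounded from $\|\cdot\|_k$ to $\|\cdot\|_0$.

Choose a real $g$ with $X=\{g,\cdot\,\}\neq0$. The $n$-fold commutator of $f$ with $g$ is
\[
 \sum_{i=0}^n(-1)^i\binom ni\,g^{\star(n-i)}\star f\star g^{\star i}=(\I\hbar)^nX^nf+O(\hbar^{n+1}).
\]
The coefficient of $\hbar^n$ on the left is a finite sum of maps of the above kind. Hence $\|X^nf\|_0\leq C(n)\|f\|_k$ for all $n$. This is false for $n>k$, because $X^n$ is a differential operator of order $n$.
\end{proof}

The change of seminorm in \eqref{eq:entire} cannot be avoided either. The proof adapts the argument of Singer and Wermer \cite{SW}.

\begin{proposition}
Let $\star_\hbar$ be a star product satisfying \eqref{eq:entire}, let $\pi(p)\ne0$, and let $\rho>0$. Then there is no continuous seminorm $\mathrm q$ on $\E$ with $|f(p)|\leq C\mathrm q(f)$ and $\mathrm q(f\star_\hbar g)\leq\mathrm q(f)\mathrm q(g)$ for all $f,g$ and all $|\hbar|=\rho$.
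\end{proposition}

\begin{proof}
Suppose that $\mathrm q$ exists. By the mean value property, it is submultiplicative for the pointwise product. Let $X=\{g,\cdot\,\}$ with $g\in\E$. Cauchy's inequality for the $n$-fold commutator gives $\mathrm q(X^nf)\leq(2\mathrm q(g)/\rho)^n\mathrm q(f)$. Hence $\omega_t(f)=\sum_nt^n(X^nf)(p)/n!$ is entire in $t$, and each $\omega_t$ is a $\mathrm q$-continuous character of the pointwise product. Applying $\omega_t$ to powers of $f$ shows $|\omega_t(f)|\leq\mathrm q(f)$. By Liouville's theorem $\omega_t(f)$ is constant. So $\{g,f\}(p)=0$ for all $f,g\in\E$, a contradiction.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Closed manifolds}

Theorem~\ref{thm:main} applies to every real-analytic Poisson structure on a closed manifold, for instance to compact Poisson--Lie groups. There is no condition on the singularities of $\pi$ or on its integrability.

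It also applies to every closed smooth symplectic manifold $(M,\omega)$. Choose a compatible analytic structure and an analytic metric. For small $t>0$ the form $e^{-t\Delta}\omega$ is analytic, cohomologous to $\omega$ and close to it. By Moser's theorem it is the pull-back of $\omega$ under a diffeomorphism. Transporting the analytic structure by this diffeomorphism makes $\omega$ analytic.

In particular, the round two-sphere has a star product which converges on all Gevrey functions for all $\hbar\in\Cl$, with no exceptional values. This is compatible with the obstructions of \cite{Ha}, which concern continuous fields of $C^*$-algebras.

\subsection{Compactly supported Poisson structures}

Let $\pi$ be a non-zero Poisson structure of class $\E$ on $\Rl^d$ with compact support. Choose a cube $M$ which contains $\supp\pi$ in its interior. Let $\E(\Rl^d)$ be the space of smooth functions which satisfy an estimate \eqref{eq:class} on each cube, with the projective limit topology. For $f,g\in\E(\Rl^d)$ put
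\[
 f\star_\hbar g:=
 \begin{cases}
  f|_M\star_\hbar g|_M&\text{on }M,\\
  fg&\text{on }\Rl^d\setminus\supp\pi,
 \end{cases}
\]
with the product of Theorem~\ref{thm:main} in the first line. The two lines agree on the overlap, and each of them is associative. We obtain the following statement.

\begin{corollary}
Every compactly supported Poisson structure of class $\E$ on $\Rl^d$ has a Hermitian star product which converges on $\E(\Rl^d)$ for all $\hbar\in\Cl$ to a continuous associative product. This product is pointwise outside $\supp\pi$, and the functions of compact support form a two-sided ideal.
\end{corollary}

The compactly supported deformations in \cite[Section~5.2]{LW} quantize Poisson structures $\sum\theta^{ij}X_i\wedge X_j$, built from commuting vector fields whose flows are arranged to have derivatives of polynomial growth. Their products are defined on all smooth functions, by oscillatory integrals. The corollary works on the smaller space $\E(\Rl^d)$, where the power series itself converges. It allows commuting compactly supported Gevrey vector fields with arbitrary flows. It also allows structures such as $h\,\partial_1\wedge\partial_2$, with any real compactly supported Gevrey function $h$, for which no action is given.

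\end{document}
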